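\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\F{{\mathbb{F}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\GL{{\mathop\textup{GL}}}
\newcommand\PSL{{\mathop\textup{PSL}}}
\newcommand\poly{{\mathop\textup{poly}}}
\newcommand\ket[1]{{|#1\rangle}}

\title{A faster quantum algorithm for hidden subgroups\\ in arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the hidden subgroup and hidden shift problems over every finite group $G$ can be solved by quantum circuits with $|G|^{3/13+o(1)}$ gates. The best bound we know of that applied to all groups was $|G|^{1/3+o(1)}$, by collision finding with a quantum-accessible memory of that size. Our circuits use $|G|^{o(1)}$ qubits and queries. Classically, hidden shift needs $\Omega(|G|^{1/2})$ queries, so this problem has a super-quadratic quantum speedup over every finite group.

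More precisely, the gate count is $L^{3/13}|G|^{o(1)}$, where $L$ is the largest order of a composition factor of $G$ of Lie type. Over $\GL_n(\F_q)$ we obtain $q^{n(n+1)/6}|G|^{o(1)}$, so the exponent for these groups tends to $1/6$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group. A function $f$ on $G$ {\em hides} a subgroup $K$ if $f(g)=f(g')$ exactly when $gK=g'K$. The {\em hidden subgroup problem} asks for generators of $K$, given an oracle for $f$. In the {\em hidden shift problem} we also have an oracle for $f'(g)=f(gs)$, where $s\in G$ is unknown, and we must find an element of $sK$. These problems contain the computation of stabilizers and transporters for any action of $G$. In particular they contain factoring, graph isomorphism, and the inversion of cryptographic group actions, including actions of general linear groups \cite{JQSY}.

Abelian groups admit polynomial-time quantum algorithms \cite{Shor,Kitaev}, and solvable groups admit subexponential-time ones \cite{Kuperberg,FIMSS}. Over an arbitrary group, $\poly(\log|G|)$ queries determine the hidden subgroup \cite{EHK}, but no fast way to process them is known. To our knowledge the best running time for all groups is $|G|^{1/3+o(1)}$, which follows from collision finding \cite{BHT} and ignores the structure of the group. By the birthday bound, the classical query complexity of hidden shift is $\Theta(|G|^{1/2})$. So the known general speedup is less than quadratic.

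We show that group structure always helps. Say that a family of circuits has {\em exponent} $\alpha$ if, for each $\epsilon>0$, it can be built with at most $c_\epsilon|G|^{\alpha+\epsilon}$ gates, where $c_\epsilon$ is independent of $G$. For both problems we prove the following.
\begin{itemize}
\item Exponent $3/13<0.231$ is achievable over all finite groups (Theorem \ref{thm:all}). Since $3/13<1/4$, the speedup for hidden shift is super-quadratic for every group.
\item The cost depends only on the single largest composition factor of Lie type (also Theorem \ref{thm:all}). If that factor has order $|G|^{o(1)}$, the circuit has size $|G|^{o(1)}$.
\item Over $\GL_n(\F_q)$ the gate count is $O(q^{n(n+1)/6}|G|^{\epsilon})$, uniformly in $n$ and $q$ (Theorem \ref{thm:GL}).
\end{itemize}
We do not obtain subexponential time for all groups. That remains open even for $\PSL_2(\F_q)$.

\paragraph{The main idea.}
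We use two reductions. The first solves the problem over $G$ by searching through the cosets of a subgroup $H$, and multiplies the cost by $\sqrt{[G:H]}$. The second, which goes back to Friedl, Ivanyos, Magniez, Santha and Sen \cite{FIMSS}, combines algorithms for a normal subgroup and for the quotient. It multiplies the numbers of {\em input states} that the two algorithms need. Their gate counts, however, are added, after each is scaled by the number of input states of the other.

We arrange that every algorithm, including the search, needs only $|G|^{o(1)}$ input states and returns them undamaged. Then an extension costs about as much as the harder of its two parts, even when both parts are expensive. This tells us which $H$ to use inside a simple group: one that has {\em two} large commuting nonabelian factors, because we pay for only one of them. In groups of Lie type of large rank, parabolic subgroups with a disconnected Dynkin diagram have this property.

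\subsection{Past and related work}

Most work on the nonabelian problem restricts either the group or the hidden subgroup. See \cite{Morales} for a recent example of the first kind, and the algorithm for hidden parabolic subgroups of $\GL_n(\F_q)$ in \cite{DIKQS} for the second. Kuperberg \cite{Kuperberg} solved hidden shift over abelian groups in time $2^{O(\sqrt{\log|G|})}$. Alagic, Moore and Russell \cite{AMR} gave a subexponential sieve for hidden involutions in direct powers of certain fixed groups. For symmetric and linear groups, measurements of few coset states at a time are known to fail \cite{HMRRS}.

The closest work is \cite{FIMSS}. It introduced the formulation by group actions on orthogonal states, and the reduction to a normal subgroup and a quotient through orbit superpositions. Together with Kuperberg's algorithm this gave subexponential time for solvable groups. Our Theorem \ref{thm:normal} is a version of that reduction that needs neither solvability nor any computation of stabilizers. Running a hidden-structure algorithm inside Grover's search \cite{Grover} is an idea of Leander and May \cite{LM}, and reusing one supply of states throughout the search appears in \cite{BHNSS}. Hsu and Umans \cite{HU} used the Classification Theorem and the Bruhat decomposition, with the Weyl group absorbed in a $|G|^{o(1)}$ factor, to bound the cost of Fourier transforms over all groups. We use the same device in Section \ref{sec:lie}.

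Applying Grover's search to \cite{FIMSS} gives a cost of about $\sqrt{[G:B]}$ for any solvable subgroup $B$. We have not seen this stated, but we count it as known in Figure \ref{fig:bounds}, with $B$ a Borel subgroup. It gives no improvement for general groups, because solvable subgroups of $S_n$ have order $2^{O(n)}$.

\begin{figure}[t]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Group $G$ & Earlier bound & Method & This paper\\
\hline
arbitrary & $|G|^{1/3}$ & \cite{BHT} & $|G|^{3/13}$\\
$\GL_n(\F_q)$ & $q^{n(n-1)/4}$ & \cite{FIMSS} with \cite{Grover} & $q^{n(n+1)/6}$\\
$E_8(q)$ & $q^{60}$ & \cite{FIMSS} with \cite{Grover} & $q^{113/2}$\\
\hline
\end{tabular}
\end{center}
\caption{Worst-case costs of hidden subgroup and hidden shift, omitting factors $|G|^{o(1)}$.}
\label{fig:bounds}
\end{figure}

\subsection{Notation and preliminaries}

Put $\Lambda=\log_2|G|$. Group elements have unique names of length $O(\Lambda)$, and the values of $f$ have length $O(\Lambda)$. Circuits consist of one- and two-qubit gates, oracle gates, reversible (and possibly controlled) gates for multiplication and inversion in $G$, and a gate preparing the uniform superposition over $G$. The circuits are non-uniform in $G$. Each is specified by $\poly(\Lambda)$ bits, mostly names of group elements, which do not depend on the oracle. We assume throughout that $|G|$ is sufficiently large.

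For a nonempty set $E$ of strings, $\ket{E}$ is the uniform superposition over $E$. We write $1\pm\eta$ for a number in $[1-\eta,1+\eta]$. We use two known algorithms, as well as the exact Fourier transform over $\Z_p$ \cite{MZ}.

\begin{theorem}[{\cite[Theorem 1.1 and Algorithm 2]{Kuperberg}}]
\label{thm:kuperberg}
For each prime $p$ there is a quantum circuit of size $2^{O(\sqrt{\log p})}$ with the following property. Its input is a list of independent uniformly random $j\in\Z_p$, each accompanied by the qubit $(\ket0+e^{2\pi ijs/p}\ket1)/\sqrt2$. It outputs $s\in\Z_p$ with probability at least $2/3$.
\end{theorem}

\begin{theorem}[fixed-point amplitude amplification, {\cite[Theorem 27]{GSLW}}]
\label{thm:amplify}
For every $b\ge1$, $0<\mu\le1$ and $0<\delta<1/2$ there is a unitary circuit $A$ that makes $O(\mu^{-1/2}\log(1/\delta))$ membership queries to a set $E\subseteq\{0,1\}^b$, with $\poly(b)$ other gates per query. If $|E|\ge\mu2^b$, then $A\ket0$ is within Euclidean distance $\delta$ of $\ket E$ with all workspace equal to zero.
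\end{theorem}

We also need a short description of a nearly uniform element of a subgroup. The argument is that of Erd\H{o}s and R\'enyi \cite{ER}.

\begin{proposition}
\label{prop:cube}
Let $H$ be a finite group and suppose $2^b>|H|^2/\delta^2$. There are $g_0,\dots,g_b\in H$ such that the map $c(e)=g_0g_1^{e_1}\cdots g_b^{e_b}$ on $\{0,1\}^b$ takes each value in $H$ exactly $(1\pm\delta)2^b/|H|$ times.
\end{proposition}
\begin{proof}
Choose the $g_i$ independently and uniformly. For $e\ne e'$, the word $c(e)^{-1}c(e')$ does not involve $g_0$ and involves some $g_i$ exactly once. Hence $c(e)$ and $c(e')$ are independent and uniform. By Chebyshev's inequality, the count for a given value is out of range with probability at most $|H|/(\delta^22^b)<1/|H|$. Now take a union bound over $H$.
\end{proof}

Finally, we use the following fact about unit vectors $\alpha,\beta$ with nonnegative entries:
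\begin{equation}
\label{eq:close}
\text{if $\alpha_i^2=(1\pm\eta)\beta_i^2$ for all $i$, then $\|\alpha-\beta\|\le\eta$.}
\end{equation}

\section{The subgroup reduction}
\label{sec:subgroup}

We first define the task that our recursion solves. A {\em basic register} holds a group element and a function value, and $h\in G$ acts on it by $\ket g\ket v\mapsto\ket{gh^{-1}}\ket v$. On a tuple of $a$ basic registers $G$ acts diagonally, and we write $hx$ for the image of a state $x$. Acting on such a tuple, or swapping two of them, costs $a\cdot\poly(\Lambda)$ gates.

Let $N\trianglelefteq H\le G$. We call $H/N$ a {\em section} of $G$. An {\em $H/N$-system of weight $a$} is an orthonormal set $X$ of states of $a$ basic registers such that $H$ permutes $X$ and $N$ fixes each member of $X$. No phases are allowed in this action.

Fix $\delta=2^{-\Lambda^2}$. We call a quantity {\em small} if it is at most $2^{O(\sqrt\Lambda)}$, and {\em negligible} if it is at most $2^{O(\Lambda)}\delta$. Each reduction may increase the implied constants. They will depend only on the number of reductions performed, which we keep bounded.

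\begin{definition}
\label{def:solver}
A {\em solver of width $w\le|G|$} for $H/N$ consists of the following.
\begin{enumerate}
\item A set $\Omega$, which is a product of sets of the form $\{0,1\}^b$ and $\Z_p$, and a map $t:\Omega\to H$ computable with $\poly(\Lambda)$ gates. The map is {\em balanced}: each coset of $N$ in $H$ receives a $(1\pm\eta)/[H:N]$ fraction of $\Omega$, where $\eta$ is negligible. We write
\[\Omega(x,y)=\{\omega\in\Omega: t(\omega)x=y\}.\]
\item A small integer $m\ge1$, a small number $\sigma$, and for each $a$ a unitary circuit with at most $a\sigma\sqrt w$ gates on at most $a\sigma$ qubits. For every $H/N$-system $X$ of weight $a$ and all $x,y\in X$, the circuit acts as
\[
\ket0\ket0\,x^{\otimes m}y^{\otimes m}\ \longmapsto\
\begin{cases}
\ket1\ket{\Omega(x,y)}\,x^{\otimes m}y^{\otimes m}&\text{if }y\in Hx,\\
\ket0\ket0\,x^{\otimes m}y^{\otimes m}&\text{otherwise,}
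\end{cases}
\]
with its workspace returned to zero, up to a negligible Euclidean error that is bounded independently of $a$.
\end{enumerate}
\end{definition}

We call the first register the {\em flag}. The circuit does not depend on $X$, and it makes no oracle queries. For $y\in Hx$, the set $\{h\in H:hx=y\}$ is a union of $[H:N]/|Hx|$ cosets of $N$. Balance therefore gives
\begin{equation}
\label{eq:fibers}
|\Omega(x,y)|=(1\pm\eta)\frac{|\Omega|}{|Hx|}\qquad\text{for all }y\in Hx.
\end{equation}

\paragraph{Errors.} We analyze each reduction as if the solvers it calls were exact. To justify this, note that in the exact computations below, each call receives a superposition of at most $4|G|^2$ orthonormal valid inputs, since the states involved come from two orbits. (An inverse call receives valid outputs instead.) On the span of these states the error has operator norm at most $2|G|$ times the error in Definition \ref{def:solver}. This bound also holds when other registers are entangled with them. Each reduction makes $2^{O(\Lambda)}$ calls, independently of $a$, so the total error is negligible by the triangle inequality.

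The recursion starts from the following case.

\begin{lemma}
\label{lem:base}
If $H/N$ is trivial or has prime order, then it has a solver of width $1$.
\end{lemma}
\begin{proof}
Let $p=[H:N]$ and let $hN$ generate $H/N$. Take $\Omega=\Z_p$ and $t(j)=h^j$ for $0\le j<p$. Then $\Omega(x,y)$ is empty, a singleton, or all of $\Z_p$. We first compute this set from a small number of copies of $x$ and $y$, allowing measurements.

Members of $X$ are equal or orthogonal, so $O(\Lambda^2)$ swap tests decide equality with error at most $\delta^3$. Test whether $hx=x$. If so, it remains only to test whether $x=y$.

Otherwise $Hx$ consists of $p$ orthonormal states. Put $\zeta=e^{2\pi i/p}$ and write $x=\sum_{j\in\Z_p}x_j$, where $hx_j=\zeta^jx_j$. Then $\|x_j\|^2=1/p$. If $y=h^sx$, we have $y=\sum_j\zeta^{js}x_j$. Use a controlled swap to prepare $(\ket0\,x\otimes y+\ket1\,y\otimes x)/\sqrt2$, and measure the eigenvalue of $h$ on each of the two tensor factors, using the Fourier transform over $\Z_p$. The outcomes $j,j'$ are independent and uniform, and the remaining state is proportional to
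\[\big(\ket0+\zeta^{(j-j')s}\ket1\big)\,x_j\otimes x_{j'}.\]
These are the samples required by Theorem \ref{thm:kuperberg}. Run that algorithm $O(\Lambda^2)$ times on fresh copies, and check each candidate $s$ by testing whether $h^sx=y$. Report the empty set if no candidate passes. The answer is wrong with probability at most $\delta^2$.

Now defer all measurements, copy the answer to a new register, and run the computation backwards. The correct answer is unique, so this writes it down and restores the input, with error $O(\delta)$. From the answer, set the flag and prepare $\ket{\Omega(x,y)}$ if the set is nonempty. Then erase the answer by computing it once more. The gate count is $a$ times a small number.
\end{proof}

In the next theorem the number $m$ of copies does not grow with the index. All of our bounds depend on this.

\begin{theorem}
\label{thm:subgroup}
Let $N\trianglelefteq H$ and $N\le H'\le H$. If $H'/N$ has a solver of width $w\le[H':N]$, then $H/N$ has a solver of width $[H:H']\,w$ with the same $m$.
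\end{theorem}
\begin{proof}
Let $\Omega',t'$ belong to the given solver. Take $c:\{0,1\}^b\to H$ from Proposition \ref{prop:cube}, with $b=O(\Lambda^2)$, and put
\[\Omega=\{0,1\}^b\times\Omega',\qquad t(e,\omega')=c(e)\,t'(\omega').\]
This map is balanced, because $c(e)t'(\omega')$ is nearly uniform on $H$ for each fixed $\omega'$.

Given $x,y$, let $E=\{e:c(e)^{-1}y\in H'x\}$. If $y\notin Hx$, then $E$ is empty. If $y=hx$, then $E$ contains every $e$ with $c(e)\in hH'$, so its density is at least $\mu=1/(2[H:H'])$.

To test whether $e\in E$, apply $c(e)^{-1}$ to the $m$ copies of $y$, run the given solver, add its flag to an answer bit, and undo the first two steps. This restores $x^{\otimes m}y^{\otimes m}$ for every $e$. It is therefore a membership oracle for $E$, and all queries can use the same copies.

Let $A$ be the circuit of Theorem \ref{thm:amplify} with this oracle. Run $A$, write the result of a membership test into the new flag, and run $A^{-1}$. If $y\in Hx$, this sets the flag to $1$ and changes nothing else, up to error $O(\delta)$. If $y\notin Hx$, the test does nothing and $A^{-1}$ cancels $A$.

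The remaining steps are controlled on the new flag. Run $A$ to obtain $\ket E$. Apply $c(e)^{-1}$ to the copies of $y$, run the given solver, and apply $c(e)$ to those copies. The flag of the given solver is now $1$, and we reset it. We have restored the copies and prepared
\[\frac1{\sqrt{|E|}}\sum_{e\in E}\ket e\,\ket{\Omega'(x,c(e)^{-1}y)}.\]
The support of this state is exactly $\Omega(x,y)$. By (\ref{eq:fibers}), all the sets $\Omega'(x,c(e)^{-1}y)$ have size $(1\pm\eta)|\Omega'|/|H'x|$. By (\ref{eq:close}), the state is within $3\eta$ of $\ket{\Omega(x,y)}$. We made $O(\sqrt{[H:H']}\,\Lambda^2)$ calls to the given solver, all in the same workspace.
\end{proof}

\section{The normal subgroup reduction}
\label{sec:normal}

Let $N\le M\le H$, with $N$ and $M$ normal in $H$. Following \cite{FIMSS}, we turn an $H/N$-system $X$ into an $H/M$-system by taking superpositions over $M$-orbits. Suppose that $M/N$ has a solver with data $\Omega_2,t_2,m_2$. For $z\in X$ define
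\[\Phi(z)=\frac1{\sqrt{|Mz|}}\sum_{u\in Mz}u^{\otimes m_2}.\]

\begin{lemma}
\label{lem:orbit}
If $X$ has weight $a$, then $\{\Phi(z):z\in X\}$ is an $H/M$-system of weight $am_2$. The map
\[z^{\otimes2m_2}\mapsto z^{\otimes m_2}\otimes\Phi(z)\]
can be performed with negligible error, using one inverse call to the solver for $M/N$ and $am_2\cdot\poly(\Lambda)$ other gates.
\end{lemma}
\begin{proof}
The states $\Phi(z)$ and $\Phi(z')$ are equal if $Mz=Mz'$, and orthogonal otherwise. Since $M$ is normal in $H$, we have $h\Phi(z)=\Phi(hz)$ for all $h\in H$. This proves the first claim.

For the second, prepare $\ket{\Omega_2}$ and apply $t_2(\omega)$ to the last $m_2$ copies of $z$. The result is
\[\sum_{u\in Mz}\sqrt{\frac{|\Omega_2(z,u)|}{|\Omega_2|}}\ \ket{\Omega_2(z,u)}\,z^{\otimes m_2}u^{\otimes m_2}.\]
By (\ref{eq:fibers}) and (\ref{eq:close}), replacing every coefficient by $|Mz|^{-1/2}$ makes a negligible change. Adjoin a flag equal to $1$. Each term is now the output of the solver on the pair $(z,u)$, so the inverse of the solver clears the flag and the $\Omega_2$ register.
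\end{proof}

\begin{theorem}
\label{thm:normal}
If $H/M$ has a solver of width $w_1$ and $M/N$ has a solver of width $w_2$, then $H/N$ has a solver of width $\max\{w_1,w_2\}$.
\end{theorem}
\begin{proof}
Let $\Omega_1,t_1,m_1$ belong to the solver for $H/M$. Put
\[\Omega=\Omega_1\times\Omega_2,\qquad t(\omega_1,\omega_2)=t_1(\omega_1)t_2(\omega_2),\qquad m=2m_1m_2.\]
The first factor selects a nearly uniform coset of $M$, and the second selects a nearly uniform coset of $N$ inside it. So $t$ is balanced.

Use Lemma \ref{lem:orbit} to make $m_1$ copies each of $\Phi(x)$ and $\Phi(y)$, and run the solver for $H/M$ on them. It returns these copies, so we can reverse their preparation and recover $x^{\otimes m}y^{\otimes m}$. We have $\Phi(y)\in H\Phi(x)$ if and only if $y\in Hx$, so the flag is already correct. When it is $1$, we also hold $\ket E$, where
\[E=\Omega_1(\Phi(x),\Phi(y))=\{\omega_1:t_1(\omega_1)^{-1}y\in Mx\}.\]
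Controlled on the flag, apply $t_1(\omega_1)^{-1}$ to the copies of $y$, run the solver for $M/N$, reset its flag, and apply $t_1(\omega_1)$ to the copies of $y$. This prepares
\[\frac1{\sqrt{|E|}}\sum_{\omega_1\in E}\ket{\omega_1}\,\ket{\Omega_2(x,t_1(\omega_1)^{-1}y)}.\]
As in Theorem \ref{thm:subgroup}, this state is negligibly far from $\ket{\Omega(x,y)}$.

We made one call to the solver for $H/M$ at weight $am_2$, and $4m_1+1$ calls to the solver for $M/N$ or its inverse at weight $a$. The gate count is therefore a small multiple of
\[am_2\sqrt{w_1}+am_1\sqrt{w_2}.\]
Since $m_1$ and $m_2$ are small, the gate and qubit bounds of Definition \ref{def:solver} hold.
\end{proof}

The next definition records a sequence of reductions in purely group-theoretic terms.

\begin{definition}
\label{def:plan}
{\em Plans} for finite groups, with their {\em lengths} and {\em widths}, are generated by three rules.
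\begin{enumerate}
\item[\textup{(P1)}] A group of order $1$ or of prime order has a plan of length $1$ and width $1$.
\item[\textup{(P2)}] If $R\le Q$ has a plan of length $\ell$ and width $w$, then $Q$ has a plan of length $\ell+1$ and width $[Q:R]\,w$.
\item[\textup{(P3)}] If $R\trianglelefteq Q$, and $R$ and $Q/R$ have plans of lengths $\ell_1,\ell_2$ and widths $w_1,w_2$, then $Q$ has a plan of length $\ell_1+\ell_2+1$ and width $\max\{w_1,w_2\}$.
\end{enumerate}
\end{definition}

By induction, a plan for $Q$ has width at most $|Q|$. Applying (P2) to the trivial subgroup gives a plan of length $2$ and width exactly $|Q|$.

\begin{theorem}[main reduction]
\label{thm:main}
Suppose that $G$ has a plan of length $\ell$ and width $w$. Then the hidden subgroup and hidden shift problems over $G$ can be solved, with probability at least $2/3$, using $\sqrt w\cdot2^{O_\ell(\sqrt\Lambda)}$ gates and $2^{O_\ell(\sqrt\Lambda)}$ qubits and queries.
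\end{theorem}
\begin{proof}
Every group in the plan is a section of $G$. Lemma \ref{lem:base} and Theorems \ref{thm:subgroup} and \ref{thm:normal} thus give a solver of width $w$ for $G/\{1\}$, with constants depending only on $\ell$.

One query prepares the state
\[x=\frac1{\sqrt{|G|}}\sum_{g\in G}\ket g\ket{f(g)},\qquad\text{for which}\qquad hx=\frac1{\sqrt{|G|}}\sum_{g\in G}\ket g\ket{f(gh)}.\]
The states $hx$ and $h'x$ are equal if $hK=h'K$, and orthogonal otherwise. Hence $Gx$ is a system of weight $1$, and the stabilizer of $x$ is $K$.

Run the solver on $(x,x)$, measure $\omega$, and output $t(\omega)$. By balance, the output distribution is negligibly far from uniform on $K$. A uniform element of $K$ avoids any given proper subgroup with probability at least $1/2$, and subgroup chains have length at most $\Lambda$. So $O(\Lambda)$ repetitions generate $K$ with high probability.

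For hidden shift, one query to $f'$ prepares $y=sx$. Running the solver on $(x,y)$ yields an element of $sK$.
\end{proof}

\section{Plans for solvable and alternating groups}
\label{sec:grouping}

It remains to find plans of small width and bounded length. From now on, fix an integer $k\ge2$ and put
\[\lambda=|G|^{1/k}.\]
A plan is {\em short} if its length is bounded in terms of $k$ alone. We write $C_k$ for constants that depend only on $k$. A composition series may be long, so we first merge its small factors.

\begin{lemma}
\label{lem:grouping}
Let $Q$ be a section of $G$. Suppose that every nonabelian composition factor of $Q$ has a plan of length at most $\ell$ and width at most $w$, where $\ell,w\ge1$. Then $Q$ has a plan of length $O(k\ell)$ and width at most $\max\{w,\lambda^2\}$.
\end{lemma}
\begin{proof}
Call a factor {\em large} if its order exceeds $\lambda$. Since $|Q|\le\lambda^k$, a subnormal series of $Q$ has at most $k$ large factors.

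Start from a chief series. In each maximal run of consecutive factors that are not large, merge factors from the bottom up, closing a block as soon as it becomes large. Merging is allowed because all terms of the series are normal in $Q$. Every block has order at most $\lambda^2$. There are at most $k+1$ runs, and each leaves at most one block that is not large.

Each large chief factor is a direct power $T^j$ of a simple group, so it has a normal series with factors $T$. Insert that series. If $T$ is not large, merge its factors in the same way, which leaves at most one further block that is not large.

The result is a subnormal series with at most $k$ large factors and at most $2k+1$ others. Each factor is a composition factor of $Q$ or has order at most $\lambda^2$. Each therefore has a plan of length at most $\max\{\ell,2\}$ and width at most $\max\{w,\lambda^2\}$. Combine these plans from the bottom up using (P3).
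\end{proof}

\begin{corollary}
\label{cor:solvable}
A section of $G$ with a solvable subgroup of index $d$ has a short plan of width at most $d\lambda^2$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:grouping} to the solvable subgroup, and then (P2).
\end{proof}

Alternating groups have no solvable subgroups that are large enough to be useful, so we use direct products instead.

\begin{lemma}
\label{lem:alternating}
If $A_n$ is a section of $G$, then it has a short plan of width at most $C_k\lambda^2$.
\end{lemma}
\begin{proof}
We may assume $n\ge k$. Divide the $n$ points into $k$ blocks of sizes $n_i\in\{\lfloor n/k\rfloor,\lceil n/k\rceil\}$. The subgroup $R=A_{n_1}\times\cdots\times A_{n_k}$ has index at most $2^kk^n$. Each factor has order at most $\lceil n/k\rceil!\le n\,(n!)^{1/k}$, so by (P3) the group $R$ has a short plan of at most this width. By (P2), $A_n$ has a short plan of width at most
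\[2^kk^n\,n\,(n!)^{1/k}\le C_k|A_n|^{2/k}\le C_k\lambda^2.\qedhere\]
\end{proof}

\section{Exponent $3/13$ for simple groups of Lie type}
\label{sec:lie}

We recall some standard facts; see \cite[Chapters 1 and 2]{Carter} or \cite[Part III]{MT}. A finite simple group of Lie type, other than the Tits group, has the form $S=\mathbf G^F/Z(\mathbf G^F)$. Here $\mathbf G$ is a simply connected simple algebraic group and $F$ is a Steinberg endomorphism. Let $r$ be the rank of $\mathbf G$, let $\nu$ be its number of positive roots, and let $W$ be its Weyl group. Let $q\ge\sqrt2$ be the absolute value of the eigenvalues of $F$ on the character lattice. For the Suzuki and Ree groups, the field has $q^2$ elements.

The order formula is $|\mathbf G^F|=q^\nu\prod_{i=1}^r(q^{d_i}-\epsilon_i)$, where $d_i\ge2$, $\sum_i d_i=\nu+r$, and the $\epsilon_i$ are roots of unity. The center has order at most $r+1$. Hence
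\begin{equation}
\label{eq:order}
|S|\ge4^{-r}q^{2\nu+r}.
\end{equation}

The map $F$ permutes the nodes of the Dynkin diagram. Each $F$-stable set $J$ of nodes gives a parabolic subgroup $P_J\le S$. It contains the solvable Borel subgroup $B=P_\emptyset$, and the set of all nodes gives $S$ itself. Let $\nu_J$ be the number of positive roots of the subsystem on $J$. The Bruhat decomposition gives $[P_J:B]=\sum_{v\in W_J^F}q^{\mathrm{length}(v)}$. The longest element of $W_J$ is $F$-fixed and has length $\nu_J$, so
\begin{equation}
\label{eq:bruhat}
q^{\nu_J}\le[P_J:B]\le|W|\,q^{\nu_J}.
\end{equation}

Call two sets of nodes $I,J$ {\em separated} if they are disjoint, each is $F$-stable, and no edge joins them. Corollary \ref{cor:solvable} applied to $B$ gives width about $q^\nu$. A separated pair improves on this.

\begin{lemma}
\label{lem:separated}
Let $S$ be a section of $G$ as above, and let $I,J$ be separated. Then $S$ has a short plan of width at most
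\[\lambda^2|W|^2q^{\,\nu-\min\{\nu_I,\nu_J\}}.\]
\end{lemma}
\begin{proof}
For an $F$-stable set $Y$ of nodes, let $\mathbf D_Y$ be the derived group of the standard Levi subgroup of $\mathbf G$ on $Y$. The nonabelian composition factors of $P_Y$ are those of $\mathbf D_Y^F$. Since $\mathbf G$ is simply connected and $I,J$ are separated, we have $\mathbf D_{I\cup J}^F=\mathbf D_I^F\times\mathbf D_J^F$. So each nonabelian composition factor $T$ of $P=P_{I\cup J}$ is a composition factor of $P_I$ or of $P_J$.

The property of having a solvable subgroup of index at most $d$ passes to subgroups and quotients. By (\ref{eq:bruhat}), $T$ therefore has a solvable subgroup of index at most $d=|W|\,q^{\max\{\nu_I,\nu_J\}}$. By Corollary \ref{cor:solvable} and Lemma \ref{lem:grouping}, $P$ has a short plan of width at most $d\lambda^2$.

Finally, $\nu_{I\cup J}=\nu_I+\nu_J$, so (\ref{eq:bruhat}) gives $[S:P]\le|W|\,q^{\nu-\nu_I-\nu_J}$. Apply (P2).
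\end{proof}

\begin{lemma}
\label{lem:dynkin}
There are always separated sets $I,J$ with $13\min\{\nu_I,\nu_J\}\ge\nu-6r$.
\end{lemma}
\begin{proof}
If $\nu\le6r$, take $I=J=\emptyset$. This covers the types $G_2$, $F_4$, $E_6$, $A_r$ for $r\le11$, $B_r$ and $C_r$ for $r\le6$, and $D_r$ for $r\le7$, with any $F$. In particular it covers the Suzuki, Ree and triality groups. In the remaining cases we choose sets that are stable under every symmetry of the diagram.
\begin{itemize}
\item {\em Type $A_r$ with $r\ge12$.} Put $n=r+1$ and $i=\lfloor n/3\rfloor$, and delete nodes $i$ and $n-i$. Let $I$ consist of the two outer paths, and let $J$ be the middle path. Then
\[\nu_I=i(i-1)\ge\frac{(n-2)(n-5)}9,\qquad \nu_J=\binom{n-2i}2\ge\frac{n(n-3)}{18}.\]
Both are at least $(n-1)(n-12)/18$, while $\nu-6r=(n-1)(n-12)/2$.
\item {\em Types $B_r$, $C_r$, $D_r$ with $r\ge7$.} Put $i=\lfloor r/2\rfloor$ and delete node $i$, counting from the end opposite the double edge or fork. This leaves $I$ of type $A_{i-1}$, and $J$ of the original type and of rank $r-i$. Then
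\[\nu_I=\binom i2\ge\frac{(r-1)(r-3)}8,\qquad \nu_J\ge(r-i)(r-i-1)\ge\frac{r(r-2)}4.\]
Both are at least $r(r-6)/8$, while $\nu-6r\le r(r-6)$.
\item {\em Type $E_7$.} Delete the branch node, and take $I$ of type $A_3$ and $J$ of type $A_2+A_1$. The minimum is $4$, and $\nu-6r=21\le52$.
\item {\em Type $E_8$.} Delete the neighbor of the branch node on the longest arm, leaving $I$ of type $A_4$ and $J$ of type $A_3$. The minimum is $6$, and $\nu-6r=72\le78$.\qedhere
\end{itemize}
\end{proof}

For $E_8(q)$ we get $\nu-\min\{\nu_I,\nu_J\}=114$. Using Lemma \ref{lem:separated} once more on the factor of type $A_4$, with separated sets of types $A_2$ and $A_1$, lowers this to $113$. That gives the entry in Figure \ref{fig:bounds}.

\begin{theorem}
\label{thm:lie}
Every simple group $S$ of Lie type that is a section of $G$ has a short plan of width at most $C_k\lambda^3|S|^{6/13}$.
\end{theorem}
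\begin{proof}
The Tits group is covered by the constant. For the other groups, the pair from Lemma \ref{lem:dynkin} satisfies
\[\nu-\min\{\nu_I,\nu_J\}\le\nu-\frac{\nu-6r}{13}=\frac6{13}(2\nu+r).\]
By Lemma \ref{lem:separated} and (\ref{eq:order}), there is a short plan of width at most $\lambda^2\,4^r|W|^2\,|S|^{6/13}$. Now $4^r|W|^2=2^{O(r\log 2r)}$, whereas (\ref{eq:order}) and $\nu\ge r^2/2$ give $|S|\ge2^{r^2/2-2r}$. Hence $4^r|W|^2\le C_k|S|^{1/k}\le C_k\lambda$.
\end{proof}

\subsection{The groups $\GL_n(\F_q)$}

In large rank it pays to split the Levi factors repeatedly.

\begin{theorem}
\label{thm:GL}
For every $\epsilon>0$, the hidden subgroup and hidden shift problems over $G=\GL_n(\F_q)$ can be solved with $O_\epsilon(q^{n(n+1)/6}|G|^\epsilon)$ gates.
\end{theorem}
\begin{proof}
For $1\le j\le n$ and $d\ge0$ write $j_d=\lceil j/2^d\rceil$. We claim that $\GL_j(\F_q)$ has a plan, of length bounded in terms of $k$ and $d$, whose width is at most
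\begin{equation}
\label{eq:GL}
\lambda^2\,4^d\,2^j\,q^{\,j(j+1)/3+j_d(j_d-1)/2}.
\end{equation}
The upper triangular subgroup is solvable and has index at most $2^jq^{j(j-1)/2}$. So Corollary \ref{cor:solvable} proves the claim when $d=0$ or $j=1$.

Otherwise put $u=\lceil j/2\rceil$, and let $P$ be the stabilizer of a $u$-dimensional subspace. Its index is at most $4q^{\lfloor j^2/4\rfloor}$, and it has a solvable normal subgroup with quotient $\GL_u(\F_q)\times\GL_{j-u}(\F_q)$. The bound (\ref{eq:GL}) increases with $j$. By induction on $d$ and (P3), $P$ thus has a plan whose width is at most (\ref{eq:GL}) with $(j,d)$ replaced by $(u,d-1)$. The claim follows from (P2), because $u_{d-1}=j_d$ and
\[\left\lfloor\frac{j^2}4\right\rfloor+\frac{u(u+1)}3\le\frac{j(j+1)}3.\]
(For odd $j$ this is an equality. For even $j$ the left side is $j^2/3+j/6$.)

Take $j=n$ and $d=\lceil\log_2k\rceil$. Then $n_d(n_d-1)\le n^2/k$. Since $|G|\ge q^{n^2}/4$, we obtain a short plan of width at most $C_k\lambda^4q^{n(n+1)/3}$. Apply Theorem \ref{thm:main} with $k\ge3/\epsilon$.
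\end{proof}

\section{Exponent $3/13$ for all finite groups}

We can now assemble the general bound.

\begin{theorem}
\label{thm:all}
Let $G$ be a finite group. Let $L$ be the largest order of a composition factor of $G$ of Lie type, with $L=1$ if there is none. For every $\epsilon>0$, the hidden subgroup and hidden shift problems over $G$ can be solved, with probability at least $2/3$, by a quantum circuit with
\[O_\epsilon\big(L^{3/13}|G|^\epsilon\big)\le O_\epsilon\big(|G|^{3/13+\epsilon}\big)\]
gates, using $2^{O_\epsilon(\sqrt{\log|G|})}$ qubits and queries.
\end{theorem}
\begin{proof}
Take $k\ge\max\{2,2/\epsilon\}$. By the Classification Theorem, each nonabelian composition factor of $G$ is alternating, of Lie type, or sporadic. The first two kinds are covered by Lemma \ref{lem:alternating} and Theorem \ref{thm:lie}, and the sporadic groups have bounded order. So each factor has a short plan of width at most $C_k\lambda^3L^{6/13}$. By Lemma \ref{lem:grouping}, so does $G$. Theorem \ref{thm:main} now gives a circuit of size
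\[L^{3/13}\,|G|^{3/(2k)}\,2^{O_k(\sqrt\Lambda)}=O_\epsilon\big(L^{3/13}|G|^\epsilon\big),\]
with the stated numbers of qubits and queries.
\end{proof}

A better choice of plans cannot lower the constant $3/13$. To see this we use Malle's classification \cite{Malle} of the maximal subgroups of $S={}^2F_4(u)$, where $u=2^{2i+1}\ge8$ and $|S|=\Theta(u^{26})$. There are two classes of maximal parabolic subgroups. One has index $\Theta(u^{11})$ and a composition factor $\PSL_2(\F_u)$. The other has index $\Theta(u^{10})$ and a composition factor ${}^2B_2(u)$. All other maximal subgroups have order $O(u^{10})$. We also use that the smallest index of a proper subgroup is $u+1$ in $\PSL_2(\F_u)$ and $u^2+1$ in ${}^2B_2(u)$.

\begin{proposition}
\label{prop:tight}
Every plan for $S={}^2F_4(u)$, of any length, has width $\Omega(|S|^{6/13})$.
\end{proposition}
\begin{proof}
Let $T$ be a nonabelian composition factor of a group $Q$, and let $d(T)$ be the smallest index of a proper subgroup of $T$. We claim that every plan for $Q$ has width at least $d(T)$, and argue by induction on its length. For (P3), $T$ is a composition factor of $R$ or of $Q/R$. For (P2), write $T=Y/Y'$ with $Y$ subnormal in $Q$, and consider the image of $R\cap Y$ in $T$. If the image is $T$, then $T$ is a composition factor of $R$. Otherwise $[Q:R]\ge[Y:R\cap Y]\ge d(T)$. This proves the claim.

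Since $S$ is simple, after deleting trivial steps a plan for $S$ ends by applying (P2) to a proper subgroup $R$. Let $P$ be a maximal subgroup containing $R$. The width is $[S:P]$ times the width of the plan for $P$ obtained from $R$ by (P2). By the claim, this is $\Omega(u^{11}\cdot u)$, $\Omega(u^{10}\cdot u^2)$, or $\Omega(u^{16})$ in the three cases.
\end{proof}

\section{Conclusions}

The main question left open is whether circuits of size $|G|^{o(1)}$ exist for all finite groups. Proposition \ref{prop:tight} limits only the reductions used here, and is not a lower bound for quantum algorithms. A natural first step would be to solve hidden shift over $\PSL_2(\F_q)$ with $q^{1/2-c}$ gates for some $c>0$, which would beat a search through the cosets of a Borel subgroup.

A second question concerns space. Our circuits hold a subexponential number of input states at once, because the copies used in Lemma \ref{lem:base} must be restored. We do not know whether exponent $3/13$ can be reached with $\poly(\log|G|)$ qubits.

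\end{document}
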